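\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,eucal}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\ia}{{\mathfrak a}}
\newcommand{\ghat}{\widehat{\g}}
\newcommand{\gtil}{\widetilde{\g}}
\newcommand{\gout}{\g_{\rm out}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\wh}{\widehat}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\on}{\operatorname}
\newcommand{\Vir}{\mathit{Vir}}

\begin{document}

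\title{The Segal--Sugawara Homomorphism without Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ben-Zvi and Frenkel showed that twisted differential operators on the
moduli of curves lift to the moduli of curves with $G$--bundles, for
all complex twists and all decorations, and that the lifting has a
critical and a classical limit. We give a short proof which uses no
vertex algebras. Its one substantial point is the vanishing of a
second order operator attached to a vector field on the punctured
curve, and we obtain this by inspecting the symbols of order two, one
and zero. The generic, critical and classical statements are then
three fibers of one homomorphism, which is polynomial in all the
parameters.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Uniformization.}

Fix a simple, simply connected complex algebraic group $G$, with Lie
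algebra $\g$ and dual Coxeter number $\hv$. One can deform a curve
with a $G$--bundle by cutting out a formal disc and gluing it back
with a slightly different coordinate and trivialization. Every
infinitesimal deformation arises in this way. So once a formal
coordinate and a formal trivialization are added to the moduli
problem, the semidirect product $\gtil=\Vir\ltimes\ghat$ of the
Virasoro and affine Kac--Moody algebras acts transitively on the
moduli space. The two central elements of $\gtil$ act on two natural
line bundles. Their values, the level $k$ and the central charge $c$,
label the sheaves of twisted differential operators.

\subsection{The Segal--Sugawara construction.}

Away from $k=-\hv$, the action of $\Vir$ on $\ghat$ is also realized
by quadratic expressions in the generators of $\ghat$. Subtracting
this realization from the original one gives a copy of $\Vir$ which
commutes with $\ghat$ and has central charge
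$$c_k=c-\frac{k\dim\g}{k+\hv}.$$
Ben-Zvi and Frenkel \cite{BF} found the geometric form of this fact.

Let $\Pi:B\to M$ be the projection from the stack of smooth projective
curves of genus $g$ with a $G$--bundle to the stack of curves. The
genus is arbitrary. We allow no decoration at all, so that $\Pi$ is
$\on{Bun}_{G,g}\to{\mathfrak M}_g$, or any number of marked points with
jets of coordinates and of trivializations, as in
Section~\ref{decorations}. Write $\D_{k,c}$, $\D_{k/M}$ and $\D_c$ for
the twisted differential operators on $B$, along the fibers of $\Pi$,
and on $M$. Write $T^*_{\la,\mu}B$ and $T^*_\mu M$ for the twisted
cotangent bundles, and put $\mu_\g=\hv\dim\g$. Our aim is a simpler
proof of the main theorem of \cite{BF}.

\subsubsection{\bf Theorem.}\label{main}
{\em
\begin{enumerate}
\item For $k,c\in\C$ with $k\neq-\hv$ there are a canonical
homomorphism of sheaves of algebras $\D_{c_k}\to\Pi_*\D_{k,c}$ and an
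isomorphism of twisted $\D$--modules
$$\D_{k/M}\ot_{\Oo}\Pi^*\D_{c_k}\cong\D_{k,c}.$$
\item For $c\in\C$ there is a homomorphism of sheaves of algebras
$$\Oo(T^*_{\mu_\g}M)\longrightarrow\Pi_*\D_{-\hv,c}.$$
\item For $\la,\mu\in\C$ there is a homomorphism of sheaves of algebras
$$\Phi:\Oo(T^*_{\la\mu}M)\longrightarrow\Pi_*\Oo(T^*_{\la,\mu}B)$$
which is $\la$--Poisson, that is,
$\{\Phi u,\Phi v\}=\la\,\Phi\{u,v\}$.
\end{enumerate}
The maps in (2) and (3) are rescaled limits of the map in (1).
}

\subsubsection{}
The proof has three steps.
\begin{enumerate}
\item[$\bullet$] On the moduli space with formal coordinates and
trivializations, each $u\in\Vir$ gives an honest second order
differential operator $H(u)=(k+\hv)u-S(u)$, where $S(u)$ is the
Segal--Sugawara operator. It commutes with $\ghat$.

\item[$\bullet$] If $u$ acts by zero on the moduli of curves, then
$H(u)=0$ (Lemma~\ref{key}). The second order symbol vanishes by the
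residue theorem. The first order symbol vanishes because $\g$ is
semisimple. The function that remains vanishes because the vector
fields on an affine curve form a perfect Lie algebra.

\item[$\bullet$] Hence $H$ defines a homomorphism on the differential
operators of the moduli of curves with formal coordinates. Taking
invariants gives all three parts of the theorem, with or without
decorations.
\end{enumerate}
The inputs are the commutation relations of the $S(u)$
(Theorem~\ref{sugawara}), the uniformization theorem
(Theorem~\ref{uniformization}) and Serre duality. These are classical,
and \cite{BF} starts from them as well.

\subsection{Relation to earlier work.}

The statement and the operators $H(u)$ are those of \cite{BF}; the
operators are an instance of the coset construction \cite{GKO}. In
\cite{BF} the homomorphism is built first on vacuum modules and then
on their twists. It is pushed down to differential operators by a
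theorem from \cite{FB}, which compares the coinvariants of a vertex
algebra with those of its generating Lie algebra and rests on the
theory of vertex algebra bundles. Unpointed curves then require a
further descent, and the construction is repeated for each limit with
vertex Poisson algebras. Here Lemma~\ref{key} takes the place of the
comparison theorem, and there is only one construction and one descent.

The closest relative of that lemma belongs to the theory of conformal
blocks: the Segal--Sugawara operator of a vector field on the
punctured curve acts on coinvariants by a scalar. See \cite{TUY},
\cite[Lemma 1.2]{EF} and, for the simplest treatment we know,
Looijenga \cite[\S3]{Lo1}, \cite{Lo2}. There the infinite normally
ordered sum is rearranged so that its left factors extend over the
punctured curve, and the resulting constants are controlled by a
bidifferential or by a Fock representation. We use the residue theorem
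for the same purpose, but only on the principal symbol, which does not
see the ordering. Commutation with $\ghat$ then disposes of the first
order term, so nothing is rearranged and no constant is computed.

Two further ideas are borrowed. The quadratic symbol is that of
Hitchin \cite{Hi}. Removing a scalar ambiguity by means of the
perfectness of vector fields on an affine curve is an old device; see
\cite{ADKP,BFM} and \cite[Ch.~7]{BK}.

\subsubsection{Outline of the paper.}
Section~\ref{operators} recalls how differential operators on a stack
are read off from a cover of infinite type. Sections~\ref{algebras}
and \ref{moduli} fix notation and state the classical inputs. The
argument itself occupies Section~\ref{homomorphism}, and
Section~\ref{limits} specializes it to the two limits.

\section{Differential Operators.}\label{operators}

This section contains the standard formalism of twisted differential
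operators \cite{BB}, \cite[\S1]{BD}, arranged so that operators and
symbols are treated together. Sheaves of algebras are taken in the
\'etale topology.

\subsection{Deformations and limits.}\label{rees}

Let $U$ be a smooth variety and $U^\sharp\to U$ a torsor under a torus.
A basis of the Lie algebra of the torus gives vector fields
$E_1,\dots,E_s$ on $U^\sharp$. Let $\widetilde\D$ be the sheaf on $U$
of torus-invariant differential operators on $U^\sharp$, and put
$$\R_U=\bigoplus_{d\geq0}\hbar^d\,\widetilde\D_{\leq d},\qquad
\{P,Q\}=\hbar^{-1}[P,Q].$$
The elements $\hbar$ and $\nu_i=\hbar E_i$ are central. For an ideal
$\ia\subset\C[\hbar,\nu]$, the quotient $\D^\ia_U=\R_U/\ia\R_U$
inherits the product and the bracket. Suppose that $\ia$ is the ideal
of a point $(\hbar,\nu)$. If $\hbar\neq0$, then $\D_U^\ia$ is the sheaf
of differential operators with twist $\nu/\hbar$. If $\hbar=0$, it is
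the Poisson algebra $\Oo(T^*_\nu U)$.

For a smooth stack $Y$ with a torsor $Y^\sharp$, one defines $\D^\ia_Y$
as the quasicoherent sheaf whose pullback to a smooth chart $U\to Y$ is
\begin{equation}\label{chart}
\D^\ia_U\big/\D^\ia_U\cdot\hbar\,\Theta_{U/Y}.
\end{equation}
The natural action of the relative tangent sheaf $\Theta_{U/Y}$ on this
pullback is by commutators. Sections of $\D^\ia_Y$ are multiplied and
bracketed by means of local representatives in $\R_U$.

\subsection{Reduction from infinite level.}\label{towers}

Let $p:\wh Y\to Y$ be the limit of a tower of smooth morphisms
$Y_N\to Y$. We make three assumptions.
\begin{enumerate}
\item[(i)] Locally, for large $N$, the stack $Y_N$ is a smooth affine
variety $U$ and the tower above it is
$U\times{\mathbb A}^\infty=\varprojlim_e U\times{\mathbb A}^e$.
\item[(ii)] $\wh Y$ is a torsor under a connected affine group scheme,
either over $Y$ or over a family of connected smooth proper curves over
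$Y$.
\item[(iii)] A Lie algebra $\kk$ acts on $\wh Y$ over $Y$, and
$\Theta_{\wh Y/Y}=\Oo\wh\ot\kk$.
\end{enumerate}
Let $\wh\R$ be the algebra of Section~\ref{rees} for the pullback
$\wh Y^\sharp$ of $Y^\sharp$, formed with all differential operators of
finite order. To describe it, trivialize the torsor on $U$, and let
$z_1,z_2,\dots$ be \'etale coordinates on $U$ followed by the
coordinates on ${\mathbb A}^\infty$. Each function involves finitely
many $z_i$, so the sections of $\wh\R$ are the possibly infinite sums
\begin{equation}\label{normal}
\sum_\alpha f_\alpha\,(\hbar\pa)^\alpha,\qquad
f_\alpha\in\Oo[\hbar,\nu],
\end{equation}
of bounded total degree. In particular, nonzero elements of
$\C[\hbar,\nu]$ are not zero divisors.

Let $\I_N\subset\wh\R$ be the left ideal of operators which kill the
functions coming from $Y_N^\sharp$. It consists of the sums in which
every term contains some $\pa_i$ with $i>\dim Y_N$. We take the $\I_N$
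as a basis of neighborhoods of zero. Finite sums are dense, and a
series of bounded degree converges if its terms tend to zero. Any one
operator carries the functions of level $N$ to functions of some level
$N'$, so the product and the bracket are continuous in each variable.

\subsubsection{\bf Proposition.}\label{reduction}
{\em Let $\I\subset\wh\R$ be the closed left ideal generated by
$\hbar\kk$ and $\ia$.
\begin{enumerate}
\item $\wh\R/\I=p^*\D^\ia_Y$, with $\kk$ acting by commutators.
\item The sections of a quasicoherent sheaf $\F$ on $Y$ are the
$\kk$--invariant sections of $p^*\F$. Hence $\kk$--equivariant
$\Oo$--linear maps between such pullbacks descend to $Y$.
\item Products and brackets of sections of $\D^\ia_Y$ can be computed
with arbitrary representatives in $\wh\R$.
\end{enumerate}
}

\subsubsection{Proof.}
By (iii), $\I$ is topologically generated by $\ia$ and the elements
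$\hbar v$ with $v\in\Theta_{\wh Y/Y}$. Dividing by the
$\hbar\pa_i$ with $i>\dim U$ leaves the pullback of $\R_U$, and
dividing by the remaining generators leaves the pullback of
\eqref{chart}. This is (1).

For (2), a section killed by $\kk$ is invariant under the connected
group in (ii), and so descends along the torsor. For a family $\pi$ of
connected smooth proper curves we have $\pi_*\pi^*\F=\F$.

For (3), suppose $[\kk,P]\subset\I$. If $y\in\kk$ and $Q\in\wh\R$, then
$$Q\hbar y\,P=QP\,\hbar y+\hbar Q[y,P],\qquad
\{Q\hbar y,P\}=\{Q,P\}\hbar y+Q[y,P]$$
both lie in $\I$. Thus $\I P$ and $\{\I,P\}$ lie in $\I$, and the result
does not depend on the representatives. We may therefore take them in
$\R_U$, which acts on $U\times{\mathbb A}^\infty$ through the first
factor. \qed

\section{Virasoro--Kac--Moody Algebras.}\label{algebras}

Here we introduce the operators $H(u)$ and record their commutators.

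\subsection{The Lie algebras.}

Fix $r\geq1$ and let $\K$ be the direct sum of $r$ copies of $\C((t))$.
We write formulas for one copy. Sums over modes, and residues, always
run over all the copies.

Let $(\,,)$ be the invariant form on $\g$ for which long roots have
square $2$, and let $\{J^a\}$ be an orthonormal basis. Then
$\sum_a(\on{ad}J^a)^2=2\hv$. The algebra $\ghat=\g(\K)\oplus\C\bK$ has
topological generators $J^a_i=J^a\ot t^i$ and $\bK$, and
$\Vir=\on{Der}\K\oplus\C\bC$ has topological generators
$L_j=-t^{j+1}\pa_t$ and $\bC$. In $\gtil=\Vir\ltimes\ghat$ the elements
$\bK$ and $\bC$ are central, and
\begin{gather*}
[J^a_i,J^b_j]=[J^a,J^b]_{i+j}+i\,\delta_{a,b}\,\delta_{i,-j}\bK,\qquad
[L_i,J^a_j]=-jJ^a_{i+j},\\
[L_i,L_j]=(i-j)L_{i+j}+\tfrac1{12}(i^3-i)\,\delta_{i,-j}\bC.
\end{gather*}
A $\gtil$--module is {\em smooth} if every vector has an open
annihilator.

\subsection{The Segal--Sugawara operators.}

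For $u\in\Vir$ define an operator $S(u)$ on smooth modules, linear and
continuous in $u$, by
$$S(L_j)=\frac12\sum_a\sum_{i+l=j}{:}J^a_iJ^a_l{:}\,,\qquad
S(\bC)=\dim\g\cdot\bK.$$
The colons place the factor with the larger index on the right. In
particular:
\begin{equation}\label{half}
\text{if $j\geq2n-1$, each term of $S(L_j)$ ends in some $J^a_l$ with
$l\geq n$.}
\end{equation}

\subsubsection{\bf Theorem.}\label{sugawara} (\cite[Lecture 10]{KR})
{\em For $u,v\in\Vir$ and $y\in\ghat$,
$$[S(u),y]=(\bK+\hv)[u,y],\qquad[S(u),S(v)]=(\bK+\hv)S([u,v]).$$}

\subsubsection{}\label{coset}
Put
$$H(u)=(\bK+\hv)u-S(u).$$
By the first formula $H(u)$ commutes with $\ghat$, and hence with every
$S(v)$. Expanding the commutator of $H(u)+S(u)$ and $H(v)+S(v)$ and
using the second formula, we get $[H(u),H(v)]=(\bK+\hv)H([u,v])$.

\section{Moduli Spaces.}\label{moduli}

We now describe the stacks to which Section~\ref{operators} will be
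applied.

\subsection{Decorations.}\label{decorations}

Let $\wh M$ classify smooth projective curves $X$ of genus $g$ with $r$
distinct points and a formal coordinate at each of them. Let $\wh B$
classify the same data together with a $G$--bundle $\mathcal P$ and a
formal trivialization at each point. We denote the complement of the
points by $X^\circ$; it is an affine curve.

Choose integers $n_i\geq0$ and $m_i\geq\max(1,2n_i)$ for $1\leq i\leq r$.
Define $\Pi:B\to M$ by remembering the $i$th coordinate only modulo
$t^{m_i}$ and the $i$th trivialization only modulo $t^{n_i}$. We also
allow $r=1$ and $m_1=n_1=0$, which means that the point is forgotten as
well; this is the undecorated case. The decorations of \cite{BF} are
those with $m_i=2n_i$. Put
$$\dd=\bigoplus_i t^{m_i}\C[[t]]\pa_t\subset\Vir,\qquad
\nn=\bigoplus_i t^{n_i}\g[[t]]\subset\ghat.$$

Let $B_N\to M_N$ be the case where all $n_i=N$ and all $m_i=2N$. For
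large $N$ the objects of $M_N$ have no automorphisms, and the same is
true for $B_N$ over any quasicompact open part of $B$. The spaces
$\wh M$ and $\wh B$ are torsors over $M_N$ and $B_N$ under prounipotent
groups, and such torsors are trivial over affine schemes. This gives
condition (i) of Section~\ref{towers}. Condition (ii) holds for the
group of changes of coordinates and trivializations which fix the
decoration. In the undecorated case, the family of curves in (ii) is
the universal one.

\subsection{Line bundles and uniformization.}

Let $\Hh$ be the Hodge line bundle on ${\mathfrak M}_g$. Let $\Cc$ be the
line bundle of level one on $\on{Bun}_{G,g}$, normalized to be trivial
along the trivial $G$--bundles. We take $M^\sharp$ to be the torsor
defined by $\Hh$, and $B^\sharp$ the torsor defined by $\Cc$ and $\Hh$.

\subsubsection{\bf Theorem.}\label{uniformization}
(Uniformization; \cite{ADKP,BS,Ko}, \cite[Ch.~17, 18]{FB}.)
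{\em The algebras $\Vir$ and $\gtil$ act continuously, by
torus-invariant vector fields, on $\wh M^\sharp$ and $\wh B^\sharp$. The
actions are compatible with the projection, and $\ghat$ acts along its
fibers. The element $\bK$ is the Euler field of $\Cc$, and $\bC$ is a
nonzero multiple of the Euler field of $\Hh$. Moreover:
\begin{enumerate}
\item Over an affine open $\on{Spec}R\subset\wh M$ the sequence
$$0\to\on{Vect}(X^\circ_R/R)\to R\wh\ot\on{Der}\K\to\on{Der}R\to0$$
is exact, where $X^\circ_R$ is the universal punctured curve.
\item At a $\C$--point of $\wh B$, the algebra $\g(\K)$ maps onto the
tangent space to the fiber of $\wh B\to\wh M$, with kernel
$\gout=\Gamma(X^\circ,\g_{\mathcal P})$.
\item The relative tangent sheaves of $\wh M^\sharp\to M^\sharp$ and
$\wh B^\sharp\to B^\sharp$ are $\Oo\wh\ot\dd$ and
$\Oo\wh\ot(\dd\ltimes\nn)$.
\end{enumerate}
}

\subsubsection{Remark.}
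The action comes from regluing, and (1) and (2) are the \v Cech
descriptions of the first cohomology of $\Theta_X$ and
$\g_{\mathcal P}$. See also \cite{DGT} for several points. The lift to
line bundles is constructed in \cite{BS} for the determinant of
cohomology of vector bundles. It gives the lift for $G$, since the
determinant attached to a faithful representation is a nonzero power of
$\Cc$ times a power of $\Hh$.

We label all twists by the values of $\bK$ and $\bC$, which is the
labelling that the formula for $c_k$ requires. Thus the parameters of
Section~\ref{rees} are
$$(\hbar,\la,\mu)=(\hbar,\hbar\bK,\hbar\bC)\ \text{ on $B$},\qquad
(\hbar',\mu')=(\hbar',\hbar'\bC)\ \text{ on $M$}.$$
By (3), Proposition~\ref{reduction} applies to $M$ with $\kk=\dd$, and
to $B$ with $\kk=\dd\ltimes\nn$.

\section{The Segal--Sugawara Homomorphism.}\label{homomorphism}

In this section we prove the vanishing lemma, deduce the homomorphism
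for all values of the parameters at once, and establish the tensor
product decomposition.

\subsection{Vector fields on the punctured curve.}

Work over an affine open $\on{Spec}R\subset\wh M$. Let
$\Vir_R=R\wh\ot\Vir$ be the space of series
$u=f\bC+\sum_{j\geq j_0}f_jL_j$ with coefficients in $R$. Its Lie
bracket is extended from $\Vir$ by the Leibniz rule for the action on
$R$. By Theorem~\ref{uniformization}(1), $\Vir_R$ maps onto the Lie
algebra $\mathcal A$ of invariant vector fields on $\wh M^\sharp$ over
$\on{Spec}R$. The kernel $\mathfrak s$ of this map projects
isomorphically onto the Lie algebra $\on{Vect}(X^\circ_R/R)$.

Functions on $\wh B^\sharp$ form a smooth $\gtil$--module, on which the
$H(L_j)$ are differential operators of order at most two. By
\eqref{half}, $H(L_j)$ kills the functions coming from $B_N^\sharp$ when
$j\geq2N-1$. So we can define
$$H(u)=fH(\bC)+\sum_jf_jH(L_j).$$
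For $u,v\in\Vir_R$, $y\in\ghat$ and $f\in R$ we have
\begin{equation}\label{relations}
\begin{gathered}
[H(u),y]=0,\qquad[H(u),f]=(\bK+\hv)\,u(f),\\
[H(u),H(v)]=(\bK+\hv)H([u,v]).
\end{gathered}
\end{equation}
The first two hold because $\ghat$ commutes with $R$. The third follows
term by term from the second and Section~\ref{coset}; on any given
function only finitely many terms contribute.

\subsubsection{\bf Lemma.}\label{key}
{\em $H(\xi)=0$ for all $\xi\in\mathfrak s$.}

\subsubsection{Proof.}
Functions on $\wh B^\sharp$ are sums of sections of the line bundles
$\Cc^{e}\ot\Hh^{e'}$. We let $H(\xi)$ act on one of these, so that $\bK$
and $\bC$ are scalars. A function on $\wh B$ is zero if it vanishes at
all $\C$--points, by condition (i). Fix such a point $b$.

\smallskip
{\em Order two.} Let $f$ be a function near $b$. The continuous
functional $y\mapsto(yf)(b)$ on $\g(\K)$ vanishes on $\gout$. By Serre
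duality it is the residue pairing with a form
$\eta_f\in\Gamma(X^\circ,\g_{\mathcal P}\ot\Omega_X)$, whose expansion is
$\sum_{a,i}(J^a_if)(b)\,J^at^{-i-1}dt$. If $f'$ is a second function,
then
$$[[S(L_j),f],f'](b)=\sum_a\sum_{i+l=j}(J^a_if)(b)\,(J^a_lf')(b)
=-\on{Res}\,\iota_{L_j}(\eta_f,\eta_{f'}).$$
Therefore
\begin{equation}\label{symbol}
[[H(\xi),f],f'](b)=\on{Res}\,\iota_\xi(\eta_f,\eta_{f'}).
\end{equation}
The one-form $\iota_\xi(\eta_f,\eta_{f'})$ is regular on $X^\circ$, so
its residues add up to zero. Hence $H(\xi)$ has order at most one.

\smallskip
{\em Order one.} The symbol $\delta:f\mapsto[H(\xi),f]$ is now a vector
field on $\wh B$. By \eqref{relations} it kills $R$ and commutes with
$\g(\K)$. By Theorem~\ref{uniformization}(2), some $y\in\g(\K)$ agrees
with $\delta$ at $b$. For $x\in\gout$, the vector fields $x$ and
$y-\delta$ both vanish at $b$, and so does their bracket $[x,y]$. Thus
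$[\gout,y]\subset\gout$. Since $X^\circ$ is affine, the Casimir section
of $\g_{\mathcal P}\ot\g_{\mathcal P}$ is a finite sum
$\sum x_i\ot x_i'$ with $x_i,x_i'\in\gout$. Then
$$2\hv y=\sum[x_i,[x_i',y]]\in\gout,$$
so $\delta$ vanishes at $b$. Hence $H(\xi)$ acts on each line bundle as
multiplication by a function.

\smallskip
{\em Order zero.} Functions commute, so \eqref{relations} gives
$(\bK+\hv)H([\xi,\xi'])=0$ for $\xi,\xi'\in\mathfrak s$. As $\bK+\hv$ is
not a zero divisor among differential operators on $\wh B^\sharp$, the
map $H$ kills $[\mathfrak s,\mathfrak s]$. Finally, for a relative vector
field $\theta$ and functions $\phi,\psi$ on $X^\circ_R$,
$$[\theta,\phi\psi\theta]+[\phi\theta,\psi\theta]
=2\phi\,\theta(\psi)\,\theta.$$
The vector fields $\theta(\psi)\theta$ have no common zero on the affine
scheme $X^\circ_R$, so they generate $\on{Vect}(X^\circ_R/R)$ as a module
over functions. Thus $[\mathfrak s,\mathfrak s]=\mathfrak s$. \qed

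\subsection{The universal homomorphism.}

By the lemma, $H$ is a well defined $R$--linear map on $\mathcal A$, and
it satisfies \eqref{relations}. Put $\kappa=\la+\hbar\hv$, and define
$\sigma:\C[\hbar',\mu']\to\C[\hbar,\la,\mu]$ by
\begin{equation}\label{parameters}
\begin{aligned}
\sigma(\hbar')&=\hbar^2(\bK+\hv)=\hbar\kappa,\\
\sigma(\mu')&=\hbar^2H(\bC)=\kappa\mu-\hbar\la\dim\g.
\end{aligned}
\end{equation}

\subsubsection{\bf Theorem.}\label{universal}
{\em Let $\ia\subset\C[\hbar,\la,\mu]$ be any ideal, and let
$\ia'=\sigma^{-1}(\ia)$. The rule $\hbar'u\mapsto\hbar^2H(u)$,
$u\in\mathcal A$, induces a $\sigma$--linear homomorphism of sheaves of
algebras
$$\Phi:\D^{\ia'}_M\longrightarrow\Pi_*\D^\ia_B,\qquad
\{\Phi u,\Phi v\}=\kappa\,\Phi\{u,v\}.$$
It is the pullback on functions, and it is compatible with enlarging
$\ia$.}

\subsubsection{Proof.}
Choose coordinates on $\wh M$ as in \eqref{normal}, and set
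$\nabla_i=\hbar^2H(\pa_i)$. By \eqref{relations} the $\nabla_i$ commute,
and $[\nabla_i,f]=\sigma(\hbar')\,\pa_if$ for $f\in R$. These are the
relations satisfied by the $\hbar'\pa_i$. If $i>\dim M_N$, then $\pa_i$
is a series in the $L_j$ with $j\geq2N-1$, by
Theorem~\ref{uniformization}(3), so $\nabla_i\in\I_N$. Therefore
$$\wh\Phi\Big(\sum_\alpha f_\alpha(\hbar'\pa)^\alpha\Big)
=\sum_\alpha\sigma(f_\alpha)\nabla^\alpha$$
converges and defines a continuous homomorphism from $\wh\R_M$ to
$\wh\R_B$. It sends $\hbar'u$ to $\hbar^2H(u)$ for all
$u\in\mathcal A$. Together with its values on $R[\hbar']$, this
determines it, so it does not depend on the coordinates.

The image of $\wh\Phi$ commutes with $\ghat$, and hence with $S(v)$ for
$v\in\Vir$. So for $u,u'\in\wh\R_M$ we have
\begin{gather*}
\hbar\kappa\,[v,\wh\Phi u]=[\hbar^2H(v),\wh\Phi u]
=\wh\Phi[\hbar'v,u]=\hbar\kappa\,\wh\Phi[v,u],\\
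\hbar\{\wh\Phi u,\wh\Phi u'\}=\wh\Phi[u,u']
=\hbar\kappa\,\wh\Phi\{u,u'\}.
\end{gather*}
We may cancel $\hbar\kappa$ in the first line and $\hbar$ in the second.
Thus $\wh\Phi$ is $\gtil$--equivariant, with $\ghat$ acting trivially on
$\wh\R_M$, and it rescales the bracket by $\kappa$.

Let $\I_M$ and $\I_B$ be the ideals of Proposition~\ref{reduction} for
$\ia'$ and $\ia$. If $v\in\dd$, then \eqref{half} and the inequalities
$m_i\geq2n_i$ place $\hbar^2S(v)$ in the closed left ideal generated by
$\hbar\nn$. Hence
$$\wh\Phi(\hbar'v)=\kappa\cdot\hbar v-\hbar^2S(v)\in\I_B,$$
and so $\wh\Phi(\I_M)\subset\I_B$. By parts (1) and (2) of
Proposition~\ref{reduction}, $\wh\Phi$ descends to a map
$\Pi^*\D^{\ia'}_M\to\D^\ia_B$. By part (3), the adjoint map $\Phi$
respects products and rescales the bracket by $\kappa$. \qed

\subsubsection{}\label{generic}
Take $(\hbar,\la,\mu)=(1,k,c)$ with $k\neq-\hv$. Then \eqref{parameters}
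gives $\hbar'=k+\hv\neq0$ and $\mu'/\hbar'=c_k$. We obtain the
homomorphism
$$\Phi:\D_{c_k}\longrightarrow\Pi_*\D_{k,c}$$
of Theorem~\ref{main}(1). On $v\in\Vir$ it is given upstairs by
$\wh\Phi(v)=v-v^S$, where $v^S=S(v)/(k+\hv)$. This is the formula which
defines the homomorphism of \cite{BF}.

\subsection{Tensor product decomposition.}

Keep these values of the parameters. Below, $u$ is an operator on
$\wh M$ with twist $c_k$, and $Q$ is an operator along the fibers of
$\wh B\to\wh M$ with twist $k$. The space $\wh B$ is a torsor over
$B\times_M\wh M$ under a group with Lie algebra $\nn$. So, as in
Proposition~\ref{reduction}(1), $p^*\D_{k/M}$ is the algebra of the
operators $Q$ modulo the closed left ideal generated by $\nn$.

\subsubsection{\bf Proposition.}\label{tensor}
{\em The sheaf $\D_{k/M}$ is naturally a module over $\D_{k,c-c_k}$, and
$Q\ot u\mapsto Q\,\wh\Phi(u)$ induces an isomorphism of
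$\D_{k,c}$--modules
$$\Psi:\D_{k/M}\ot_\Oo\Pi^*\D_{c_k}\longrightarrow\D_{k,c}.$$}

\subsubsection{Proof.}
The formula passes to the quotients because $\wh\Phi(u)$ commutes with
$\nn$ and $\wh\Phi(\I_M)\subset\I_B$. It is equivariant for
$\dd\ltimes\nn$, so it descends to a map $\Psi$ on $B$. Bijectivity can
be checked locally on $\wh B$.

Consider first the map $\Psi_N$ for $B_N\to M_N$ with $N$ large. Locally
this is a smooth morphism of varieties. Choose coordinates $z_i$ on the
base and extend them to coordinates on the total space. The monomials
$\pa_z^\alpha$ form a basis of $\D_{k,c}$ as a left module over the
relative operators. The difference $\Phi(\pa_{z_i})-\pa_{z_i}$ commutes
with functions on the base, so it is a relative operator. Hence
$\Psi_N$ is unitriangular with respect to $|\alpha|$, and is bijective.
In particular, finite sums of the $Q\,\wh\Phi(u)$ are dense among the
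operators on $\wh B$.

For a general decoration, the source and target of $p^*\Psi$ are
quotients of those of the pullback of $\Psi_N$. So $\Psi$ is surjective.
On the target, the kernel of the quotient map is the submodule
generated by $\nn$ and $\dd$. By \eqref{half} it is also generated by
$\nn$ and $\wh\Phi(\dd)$. By density it is therefore spanned by the
elements
$$Q\,\wh\Phi(u)\,y=\Psi_N(Qy\ot u),\qquad
Q\,\wh\Phi(u)\wh\Phi(v)=\Psi_N(Q\ot uv),$$
with $y\in\nn$ and $v\in\dd$. The tensors $Qy\ot u$ and $Q\ot uv$ vanish
in the source of $p^*\Psi$. So $\Psi$ is injective.

It remains to identify the module structure, which we transport to the
source by $\Psi$. Relative operators act by left multiplication on the
first factor. For $v\in\Vir$, the identity $v=v^S+\wh\Phi(v)$ gives
\begin{equation}\label{leibniz}
v\cdot(Q\ot u)=\big([v,Q]+Qv^S\big)\ot u+Q\ot vu.
\end{equation}
These operators generate a dense subalgebra, so they determine the
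action. Now take the value of $c$ for which $c_k=0$. By
\eqref{leibniz}, the kernel of the map $Q\ot u\mapsto u(1)\,Q$ onto
$\D_{k/M}$ is a submodule. This makes $\D_{k/M}$ a twisted $\D$--module
of level $k$ and central charge $k\dim\g/(k+\hv)$, on which $v$ acts by
$Q\mapsto[v,Q]+Qv^S$. For arbitrary $c$, formula \eqref{leibniz} is the
Leibniz rule for the tensor product of this module with
$\Pi^*\D_{c_k}$. \qed

\medskip

This completes the proof of Theorem~\ref{main}(1).

\section{Classical Limits.}\label{limits}

The rest of Theorem~\ref{main} is obtained by evaluating
\eqref{parameters} at other points.

\subsection{The critical level.}

At $(\hbar,\la,\mu)=(1,-\hv,c)$ we have $\kappa=0$ and
$(\hbar',\mu')=(0,\mu_\g)$. So Theorem~\ref{universal} gives
$$\Oo(T^*_{\mu_\g}M)\longrightarrow\Pi_*\D_{-\hv,c},$$
which is part (2). Upstairs it sends the affine function defined by
$u\in\mathcal A$ to $H(u)$. This is the value at $k=-\hv$ of $k+\hv$
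times the operator of Section~\ref{generic}.

\subsection{Infinite level.}

At $(0,\la,\mu)$ we have $\kappa=\la$ and $(\hbar',\mu')=(0,\la\mu)$. So
Theorem~\ref{universal} gives a $\la$--Poisson homomorphism
$$\Oo(T^*_{\la\mu}M)\longrightarrow\Pi_*\Oo(T^*_{\la,\mu}B),$$
which is part (3). On $u\in\mathcal A$ it is the limit as $\hbar\to0$ of
$\hbar^2(k+\hv)$ times the operator of Section~\ref{generic}, taken along
$k=\la/\hbar$ and $c=\mu/\hbar$. For $\la\neq0$ this factor is
asymptotic to the factor $\la^2/k$ used in \cite{BF}. For $\la=\mu=0$,
the computation leading to \eqref{symbol} shows that the image of $u$
is the quadratic Hitchin hamiltonian
$\eta\mapsto\frac12\on{Res}\,\iota_u(\eta,\eta)$.

All three maps are specializations of the homomorphism of
Theorem~\ref{universal} for $\ia=0$, which is polynomial in $\hbar$,
$\la$ and $\mu$. This proves the last assertion of Theorem~\ref{main}.
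\qed

\end{document}
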